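\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Transport equations with integral terms]{Sharp uniqueness and stability for transport equations with integral terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study transport equations whose right-hand side depends on the unknown through a bounded operator on $L^p$, for instance an integral in some of the variables. For Sobolev fields of triangular form we find all the exponents for which distributional solutions are unique. The threshold depends on the dimension of the larger block, not on that of the whole space. We also give necessary and sufficient conditions for strong stability, which require no convergence of the divergences. At the critical exponent we construct a continuous divergence-free $W^{1,d}$ field with two solutions in $C_tL^1$ and the same datum. This proves a conjecture of Huysmans.
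\end{abstract}

\maketitle

\section{Introduction}

We study the initial value problem
\begin{equation}\label{P}
\partial_t u+b\cdot\nabla u=K(t)u\quad\text{in }(0,T)\times\R^d,\qquad u(0)=u_0\in L^p(\R^d),
\end{equation}
where $1\le p<\infty$, $d=n+j$ and the space variable is $y=(x,r)\in\R^n\times\R^j$. The model right-hand side is
\begin{equation}\label{kernel}
(K(t)u)(x,r)=\int_{\R^j}\gamma(t,x,r,\tilde r)\,u(x,\tilde r)\,d\tilde r .
\end{equation}
De Lellis, Gwiazda and \'Swierczewska-Gwiazda \cite[Theorem 1.2]{DGS} treated kernels in $L^1_tL^\infty_xL^p_rL^{p'}_{\tilde r}$. They obtained stability when both the fields and their divergences converge strongly.

Here $K(t)$ is any family of bounded linear operators on $L^p(\R^d)$ such that $t\mapsto K(t)f$ is measurable for each $f$ and $\int_0^T\|K(t)\|\,dt<\infty$. By H\"older's inequality this includes the kernels of \cite{DGS}. Our hypotheses on $b$ are the following.

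\begin{assumption}\label{A}
Let $n\ge0$, $j\ge1$ and $1\le q\le\infty$.
\begin{enumerate}
\item[(B1)] $b=(b^{(1)}(t,x),b^{(2)}(t,x,r))$ and $\dv b\in L^1(0,T;L^\infty)$.
\item[(B2)] $b\in L^1(0,T;L^{p'}_{loc})$ and $\nabla_xb^{(1)},\nabla_rb^{(2)}\in L^1(0,T;L^q_{loc})$.
\item[(B3)] $b$ has a regular Lagrangian flow $X$ (Definition \ref{flow}).
\end{enumerate}
\end{assumption}

The fields of \cite{DGS} satisfy these conditions. No regularity of $b^{(2)}$ in $x$ is required, and for $n=0$ no structure is imposed.

A \emph{distributional solution} solves $\partial_tu+\dv(ub)=u\dv b+Ku$ with datum $u_0$. Set $U(t,s)f=f\circ X_s\circ X_t^{-1}$. A \emph{Lagrangian solution} with datum $f$ at time $s$ is a function $u\in C([s,T];L^p)$ such that
\begin{equation}\label{Duh}
u(t)=U(t,s)f+\int_s^tU(t,\tau)K(\tau)u(\tau)\,d\tau .
\end{equation}
It exists and is unique as soon as $b$ has a flow, and we denote it by $S(t,s)f$.

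\begin{theorem}[Existence and uniqueness]\label{T1}
Under Assumption \ref{A}, $S(t,0)u_0$ is a distributional solution of \eqref{P}. Let $m=\max\{n,j\}$.
\begin{enumerate}
\item[(a)] It is the only distributional solution in $L^\infty(0,T;L^p)$ if $m=1$, or if
\begin{equation}\label{range}
\frac1q+\frac{m-1}{m}\,\frac1p\le1\qquad\text{and}\qquad(p,q)\ne(1,m).
\end{equation}
\item[(b)] For every other choice of $n,j,p,q$ there is a divergence-free field satisfying Assumption \ref{A} for which \eqref{P} has infinitely many distributional solutions in $C([0,T];L^p)$, whatever $K$ and $u_0$ are.
\end{enumerate}
\end{theorem}

For stability we consider fields $b_k$ such that, for every ball $B$,
\begin{equation}\label{E}
\sup_k\int_0^T\!\!\int_B|b_k|<\infty,\qquad
\lim_{z\to0}\ \sup_k\int_0^T\!\!\int_B|b_k(t,y+z)-b_k(t,y)|\,dy\,dt=0 .
\end{equation}
This holds if $(b_k)$ is bounded in $L^1(0,T;BV_{loc})$, or converges in $L^1(0,T;L^1_{loc})$. For operators depending on $(t,s)$ we write $A_k\to A$ if
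\[
\sup_{0\le s\le t\le T}\|A_k(t,s)f-A(t,s)f\|_{L^p(\R^d)}\to0\qquad\text{for every }f\in L^p .
\]
We also set $Q(t,s)f=\int_s^tU(t,\tau)K(\tau)f\,d\tau$. The operators $U_k,S_k,Q_k$ are those associated with $(b_k,K_k)$.

\begin{theorem}[Stability]\label{T2}
Let $b$ satisfy Assumption \ref{A}. Let $b_k$ be fields which have regular Lagrangian flows and satisfy \eqref{E}, and let $\sup_k\int_0^T\|K_k\|\,dt<\infty$. Then $S_k\to S$ if and only if the following three conditions hold:
\begin{enumerate}
\item[(S1)] $\sup_k\sup_{s\le t}\|U_k(t,s)\|_{L^1\to L^1}<\infty$;
\item[(S2)] $\int_0^tb_k\,d\tau\to\int_0^tb\,d\tau$ in $L^1_{loc}(\R^d)$, uniformly in $t$;
\item[(S3)] $Q_k\to Q$.
\end{enumerate}
Condition {\rm(S3)} follows from the other two if $\int_0^T\|K_kf-Kf\|_{L^p}\,dt\to0$ for every $f$.
\end{theorem}

\begin{remark}
Condition (S1) is a one-sided bound on the Jacobians. For fields as in Assumption \ref{A} it holds if $(\dv b_k)^+$ is bounded in $L^1(0,T;L^\infty)$, by \eqref{J} below. Thus, with the uniform bounds and the fixed kernel of \cite{DGS}, stability is \emph{equivalent} to (S2). Given \eqref{E}, weak convergence of $b_k$ in $L^1(0,T;L^1(B))$ for every $B$ implies (S2), by the theorems of Dunford--Pettis and Riesz--Kolmogorov. The convergence of $\dv b_k$, whose role is discussed in \cite[Section 4]{DGS}, is therefore not needed. Moreover the solutions converge in $C([0,T];L^p(\R^d))$, and not only locally in space.
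\end{remark}

The exceptional pair in \eqref{range} is settled by the following example.

\begin{theorem}[The critical exponent]\label{T3}
Let $d\ge2$. There are a divergence-free field $v\in C([0,1];W^{1,d}\cap C^0(\R^d))$ with $v(0)=v(1)=0$, and a nonnegative solution $\rho\in C([0,1];L^1(\R^d))$ of $\partial_t\rho+\dv(\rho v)=0$, both compactly supported, such that
\[
\rho(0)=\one_A,\qquad\rho(1)=2\cdot\one_{A'}
\]
for two sets $A,A'$ of positive measure. In particular $\rho$ is not Lagrangian.
\end{theorem}

\subsection{Lagrangian and Eulerian solutions}
For $K=0$, DiPerna and Lions \cite{DL} proved uniqueness when $\frac1p+\frac1q\le1$. Le Bris and Lions \cite{LL} treated triangular fields with partial regularity. In \cite{DGS} uniqueness is stated for every $q\ge1$. This is correct for Lagrangian solutions, but distributional solutions need not be Lagrangian, as Modena and Sz\'ekelyhidi \cite{MS} later discovered.

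For nonnegative solutions, Bru\`e, Colombo and De Lellis \cite{BCD} proved uniqueness when $\frac1q+\frac{d-1}{dp}<1$. Bru\`e, Colombo and Kumar \cite{BCK} disproved it under the opposite strict inequality. Very recently R.~Colombo and Sorella \cite{CS} and Huysmans \cite{H} obtained uniqueness of signed solutions of the homogeneous equation on the torus, in the range \eqref{range} with $d$ in place of $m$.

Theorem \ref{T1} shows that the triangular structure lowers $d=n+j$ to $\max\{n,j\}$, and no further. Our proof of part (a) does not use the theorems of \cite{CS,H}, but it owes two ideas to them. The first, from \cite{CS}, is to decompose a solution into curves which move forward and backward in time (see also \cite{Sm,AB}), and to follow the cost of a minimal pairing of their points. The second, from \cite{H}, is the weight $(M\rho)^{1-1/d}$. We link the two through the inequality of Lemma \ref{pack}. The resulting argument is local, admits $L^1$ sources, and can be applied to one block of variables at a time.

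The pair $(p,q)=(1,d)$ is excluded from both uniqueness theorems. It is indicated in \cite[Remark 1.2]{CS} that the method of \cite{BCK} can be adapted to give nonuniqueness in $L^\infty_tL^1$. Nonuniqueness in $C_tL^1$ is Conjecture 1.4 of \cite{H}. Theorem \ref{T3} proves it, with a field which is even continuous (Remark \ref{conj}).

As for stability, weak convergence in time is a known sufficient condition when $K=0$; see \cite[Theorem II.7]{DL} and \cite[Theorem 6.2]{ACF}. Conditions on primitives are classical for linear ODEs \cite{O}. Theorem \ref{T2} adds the operator $K$, assumes no equi-integrability in time, and gives the converse.

\subsection{Motivations}
In the polymer model behind \cite{DGS} one has $n=3$, $j=1$ and
\[
K\psi=-\beta(r,\mathbf v)\psi+2\int_r^\infty\beta(\tilde r,\mathbf v)\,\psi(\tilde r)\,\frac{d\tilde r}{\tilde r},\qquad r>0,
\]
where $\mathbf v$ is the velocity of the solvent. The first term is not of the form \eqref{kernel}, and for constant $\beta\neq0$ the kernel of the second is not in $L^p_rL^{p'}_{\tilde r}$. However, $K$ is bounded on $L^p$ for every bounded $\beta$, by Hardy's inequality. If $\beta$ is also continuous in $\mathbf v$ and $\mathbf v_k\to\mathbf v$ a.e., the operators converge as in the last sentence of Theorem \ref{T2}. In these dimensions the inequality in \eqref{range} reads $\frac1q+\frac2{3p}\le1$, whereas ignoring the structure would give $\frac1q+\frac3{4p}\le1$.

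\section{Regular Lagrangian flows}

We fix Borel representatives of all functions. The Lebesgue measure is denoted by $\LL$, and absolutely continuous measures are identified with their densities.

\begin{definition}\label{flow}
A Borel map $(t,y)\mapsto X_t(y)$ is a \emph{regular Lagrangian flow} of $b\in L^1(0,T;L^1_{loc})$ if:
\begin{enumerate}
\item[(i)] for a.e.\ $y$, the curve $t\mapsto X_t(y)$ is an absolutely continuous integral curve of $b$ starting at $y$;
\item[(ii)] there are a Borel map $(t,y)\mapsto X_t^{-1}(y)$ and a constant $L$ such that, for every $t$, the maps $X_t$ and $X_t^{-1}$ are a.e.\ inverse to each other and $L^{-1}\LL\le(X_t)_\#\LL\le L\LL$.
\end{enumerate}
\end{definition}

By \cite{DL}, such a flow exists if $b\in L^1_tW^{1,1}_{loc}$, $\dv b\in L^1_tL^\infty$ and $b/(1+|y|)\in L^1_tL^1+L^1_tL^\infty$. Outside $[0,T]$ we set $b=0$ and keep $X_t$ constant in time. We denote by $J(t,\cdot)$ the density of $(X_t^{-1})_\#\LL$, so that $\int F=\int(F\circ X_t)J$.

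The operators $U(t,s)$ are uniformly bounded on $L^p$, and $U(t,\tau)U(\tau,s)=U(t,s)$. The chain rule along trajectories gives
\begin{equation}\label{chain}
U(t,s)\varphi-\varphi=-\int_s^tU(t,\tau)\big(b(\tau)\cdot\nabla\varphi\big)\,d\tau,\qquad\varphi\in C^1_c .
\end{equation}
Hence $U(t,s)\varphi\to\varphi$ as $t-s\to0$, in $L^1$ and thus in $L^p$. By density and the composition rule, $U$ is strongly continuous in $(t,s)$.

We will use Ambrosio's superposition principle \cite{AC} in the following form.

\begin{theorem}\label{sup}
Let $(\mu_s)_{s\in[0,1]}$ be a narrowly continuous family of finite nonnegative measures on a Euclidean space. Suppose that $\partial_s\mu_s+\dv(V\mu_s)=0$ for a Borel field $V$ with $\int_0^1\!\int|V|\,d\mu_s\,ds<\infty$. Then there is a finite nonnegative measure on absolutely continuous integral curves of $V$ whose marginal at each $s$ is $\mu_s$.
\end{theorem}

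The goal of this section is the next statement. The symbols $M_x$ and $M_r$ denote the Hardy--Littlewood maximal operators in $x$ and in $r$.

\begin{proposition}\label{main}
Let $b=(b^{(1)}(t,x),b^{(2)}(t,x,r))$ have a regular Lagrangian flow. Let $\rho,h\in L^1(\R^{1+d})$ have compact support, with $\rho b\in L^1$ and $\partial_t\rho+\dv(\rho b)=h$. Put $\bar\rho=\int|\rho|\,dr$ and assume that
\begin{equation}\label{crit}
(1+M_x\bar\rho)^{1-\frac1n}|\nabla_xb^{(1)}|,\quad(1+M_r\rho)^{1-\frac1j}|\nabla_rb^{(2)}|\ \in L^1(0,T;L^1_{loc}),
\end{equation}
the first condition being void if $n=0$. Then, for a.e.\ $\xi$,
\begin{equation}\label{along}
\frac{d}{dt}\big[J(t,\xi)\rho(t,X_t(\xi))\big]=J(t,\xi)h(t,X_t(\xi))\quad\text{in }\mathcal D'(\R).
\end{equation}
\end{proposition}

We need two lemmas, valid in any dimension $j\ge1$. Their constants depend only on $j$. A pairing of an even number of points, with repetitions allowed, is \emph{minimal} if it minimizes the sum of the distances between paired points. At a Lebesgue point a function is understood to take its Lebesgue value.

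\begin{lemma}\label{pack}
Let $v\in W^{1,1}_{loc}(\R^j)$. Let $\{a_i,a_i'\}$ be a minimal pairing of points which belong to a set $A\subset\overline B_\delta(z_0)$ of Lebesgue points of $v$. Then
\[
\sum_i|v(a_i)-v(a_i')|\le C\int_{B_{3\delta}(z_0)}|\nabla v(z)|\,\dist(z,A)^{1-j}\,dz .
\]
\end{lemma}

\begin{proof}
If $j=1$, the intervals with endpoints $a_i,a_i'$ have disjoint interiors and the claim follows. Let $j\ge2$. For Lebesgue points $a,a'$ at distance $\ell$ we have the standard potential estimate
\[
|v(a)-v(a')|\le C\int_{B_\ell(a)}\frac{|\nabla v(z)|}{|z-a|^{j-1}}\,dz+C\int_{B_\ell(a')}\frac{|\nabla v(z)|}{|z-a'|^{j-1}}\,dz .
\]
Give each pair both of its orientations. It suffices to show that, when $\dist(z,A)>0$,
\begin{equation}\label{count}
\sum_{(a,a'):\ |z-a|<|a-a'|}|z-a|^{1-j}\le C\dist(z,A)^{1-j}.
\end{equation}

Fix $\lambda>0$ and consider the oriented pairs in this sum with $\lambda/2<|z-a|\le\lambda$. Suppose that two of them, $(a,a')$ and $(c,c')$, satisfy $|a-c|\le\lambda/10$ and have unit directions at distance at most $1/2$. They then come from different pairs. If $\ell\ge\ell'>\lambda/2$ are their lengths, we get
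\[
|a-c|+|a'-c'|\le2|a-c|+(\ell-\ell')+\ell'/2<\ell+\ell',
\]
which contradicts minimality. Covering $\overline B_\lambda(z)$ and the unit sphere by small balls, we see that the number of oriented pairs under consideration is at most $C$. Summing over $\lambda=2^i\dist(z,A)$, $i\ge0$, gives \eqref{count}.
\end{proof}

\begin{lemma}\label{match}
Let $v$ be a Borel field on $\R\times\R^j$ and let $Z$ be an integral curve of $v$. Let $(\tau,w):[s_0,s_1]\to\R\times\R^j$ be absolutely continuous, with $|\tau'|=1$ and $w'=\tau'v(\tau,w)$ a.e. Suppose that, for a.e.\ $t$, we have $v(t,\cdot)\in W^{1,1}_{loc}$ and
\[
A_t=\{Z(t)\}\cup\{w(s):\tau(s)=t\}
\]
consists of Lebesgue points of $v(t,\cdot)$. If $|w-Z\circ\tau|$ vanishes at $s_0$ and attains its maximum $\delta$ at $s_1$, then
\[
\delta\le C\int_{\tau([s_0,s_1])}\int_{B_{3\delta}(Z(t))}|\nabla v(t,z)|\,\dist(z,A_t)^{1-j}\,dz\,dt .
\]
\end{lemma}

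\begin{proof}
Put $I=\tau([s_0,s_1])$ and $\Delta=w(s_1)-Z(\tau(s_1))$, and fix $t^*>\max I$. Prolong the curve at its two ends by the graphs of $Z$ and of $Z+\Delta$, up to the time $t^*$. We still call it $(\tau,w)$ and keep $|\tau'|=1$. The velocity $V=w'/\tau'$ equals $v(\tau,Z(\tau))$ on the graph of $Z+\Delta$, and $v(\tau,w)$ elsewhere.

Call $t<t^*$ \emph{regular} if at every point of $\tau^{-1}(t)$ the curve is differentiable and these identities hold. Almost every $t$ is regular, because $\tau$ is Lipschitz. For such $t$ all crossings are transversal, so their number $N(t)$ is finite and even. Let $W(t)$ be the cost of a minimal pairing of the points $w(s)$, $s\in\tau^{-1}(t)$. Then $W=0$ to the left of $I$ and $W=\delta$ to the right of $I$.

If $t<t'$ are regular, the set $\{t<\tau<t'\}$ consists of finitely many arcs. Each crossing of the two levels is an endpoint of exactly one of them. Following alternately these arcs and the pairs at one level, we pair the crossings of the other level. Therefore
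\[
|W(t')-W(t)|\le\int_{\{t<\tau<t'\}}|w'|\,ds .
\]
By the area formula, $W$ extends to an absolutely continuous function.

For a.e.\ regular $t$, this function is differentiable at $t$, and $t$ is a density point of the set of regular $t'$ with $N(t')=N(t)$. Let $t'\downarrow t$ in this set. Near each $s\in\tau^{-1}(t)$ there is $\tilde s\in\tau^{-1}(t')$, and
\[
w(\tilde s)=w(s)+(t'-t)V(s)+o(t'-t).
\]
These points exhaust $\tau^{-1}(t')$. Using at time $t'$ a pairing which is minimal at time $t$, we obtain
\[
W'(t)\le\sum_{\text{pairs }\{s,s'\}}|V(s)-V(s')| .
\]
At most one pair involves the graph of $Z+\Delta$. It contributes $|v(t,a)-v(t,Z(t))|$ with $a\in A_t$. The other pairs form a minimal pairing of points of $A_t$. We apply Lemma \ref{pack} to $\{a,Z(t)\}$ and to these other pairs, and integrate over $I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
\emph{Step 1. Decomposition into curves.}
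On $\R^{1+d}$ put $\mathbf B=\operatorname{sgn}(\rho)(1,b)$, so that $\dv_{t,y}(|\rho|\mathbf B)=h$. To absorb the source we add a real variable $\kappa$. For $s\in[0,1]$ set
\[
\mu_s=|\rho|\otimes\delta_0+h^+\otimes\one_{(0,1-s)}+h^-\otimes\one_{(-s,0)} .
\]
Testing shows that $\mu_s$ solves the continuity equation for the field equal to $(\mathbf B,0)$ on $\{\kappa=0\}$ and to $(0,-1)$ elsewhere. Along the curves given by Theorem \ref{sup}, $\kappa$ is nonincreasing and vanishes on a nonempty interval $[s^-,s^+]$.

Projecting on $\R^{1+d}$, we obtain a finite measure $\eta$ on curves $\zeta=(\tau,w)$, each equipped with an interval $[s^-,s^+]\subset[0,1]$. They solve $\zeta'=\mathbf B(\zeta)$ on this interval and are constant before and after it. For all Borel $F\ge0$,
\begin{gather}
\int\!\!\int_{s^-}^{s^+}F(\zeta(s))\,ds\,d\eta=\int F|\rho|,\label{occ}\\
\int F(\zeta(0))\,d\eta=\int F(|\rho|+h^+),\qquad\int F(\zeta(1))\,d\eta=\int F(|\rho|+h^-).\label{ends}
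\end{gather}
In particular $|\tau'|=1$ and $w'=\tau'b(\tau,w)$ a.e.\ on $[s^-,s^+]$, for $\eta$-a.e.\ curve.

\emph{Step 2. The curves follow the flow.}
Put $\xi=X^{-1}_{\tau(0)}(w(0))$ and $Z(t)=X_t(\xi)$. By \eqref{ends} the law of $\xi$ has a density $\theta$. Also, for a.e.\ curve, $Z$ is an integral curve of $b$ with $Z(\tau(0))=w(0)$. We claim that $w=Z\circ\tau$ for a.e.\ curve.

It is enough to consider the restriction $\eta'$ of $\eta$ to the curves with $\theta(\xi)\le\Lambda$ and $\sup|Z|<\Lambda$, for an arbitrary $\Lambda$. Under $\eta'$ the law of $Z(t)$ is at most $L\Lambda\one_{B_\Lambda}$. Put $\sigma=|\rho|+L\Lambda\one_{B_\Lambda}(y)$. By \eqref{occ} and the area formula,
\begin{equation}\label{sigma}
\int\!\!\int\Big(F(t,Z(t))+\sum_{s\in[s^-,s^+],\ \tau(s)=t}F(t,w(s))\Big)dt\,d\eta'\le\int F\sigma .
\end{equation}
Thus, for a.e.\ curve and a.e.\ $t$, these points avoid any prescribed null set. This provides the Sobolev regularity and the Lebesgue points needed in Lemma \ref{match}.

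We prove the claim first for the $x$ components and then for the $r$ components. The first argument is the same as the second, except that there is no parameter and that $n$, $b^{(1)}$, $\int\sigma\,dr$ replace $j$, $b^{(2)}$, $\sigma$. We therefore write only the second, assuming $w^{(1)}=Z^{(1)}\circ\tau$.

Let $E_\delta$, $0<\delta<1$, be the set of curves for which $|w^{(2)}-Z^{(2)}\circ\tau|$ reaches $\delta$. For such a curve, let $s_\delta$ be the first parameter at which this happens. Let $s_0$ be the infimum of the parameters at which the difference is not zero. The length of $I_\delta=\tau([s_0,s_\delta])$ tends to $0$ with $\delta$. Put
\[
g=|\nabla_rb^{(2)}|\one_{B_{\Lambda+3}},\qquad H=1+M_r\sigma,\qquad G=gH^{1-1/j}.
\]
By \eqref{crit}, $G\in L^1$. Lemma \ref{match}, applied to the field $b^{(2)}(t,Z^{(1)}(t),\cdot)$ on $[s_0,s_\delta]$, yields
\begin{equation}\label{Ed}
\eta'(E_\delta)\le\frac C\delta\int_{E_\delta}\int_{I_\delta}\int_{B_{3\delta}(Z^{(2)}(t))}g(t,Z^{(1)}(t),z)\dist(z,A_t)^{1-j}\,dz\,dt\,d\eta' .
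\end{equation}

Fix $\lambda>0$ and let $\eps=\lambda\delta H^{-1/j}$, a function of $(t,x,z)$. In \eqref{Ed} we use, with $x=Z^{(1)}(t)$, the inequality
\[
\dist(z,A_t)^{1-j}\le\eps^{1-j}+\sum_{a\in A_t}|z-a|^{1-j}\one_{\{|z-a|\le\eps\}} .
\]
All the points $(Z^{(1)}(t),a)$ with $a\in A_t$ are counted in \eqref{sigma}. Hence the sum contributes at most
\[
\frac C\delta\int g(t,x,z)\int_{|z-a|\le\eps}\frac{\sigma(t,x,a)}{|z-a|^{j-1}}\,da\,dz\,dx\,dt\le\frac C\delta\int g\,\eps H=C\lambda\int G .
\]
Let $G_\delta$ be the average of $G$ over balls of radius $3\delta$ in the variable $r$. The term $\eps^{1-j}$ contributes at most $C\lambda^{1-j}$ times
\[
\int_{E_\delta}\int_{I_\delta}G_\delta(t,Z(t))\,dt\,d\eta'\le L\Lambda\|G_\delta-G\|_{L^1}+\int_{E_\delta}\int_{I_\delta}G(t,Z(t))\,dt\,d\eta' .
\]
This tends to $0$ with $\delta$, by dominated convergence. The sets $E_\delta$ increase as $\delta\downarrow0$, so $\eta'(\bigcup_\delta E_\delta)\le C\lambda\int G$. Letting $\lambda\to0$ proves the claim.

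\emph{Step 3. Conclusion.}
Reversing the parameter, we also get $w(s)=X_{\tau(s)}(\xi')$ with $\xi'=X^{-1}_{\tau(1)}(w(1))$. For a.e.\ $y$ we have $X_t^{-1}(X_t(y))=y$ for a.e.\ $t$. The laws of $\xi$ and $\xi'$ are absolutely continuous and $|\tau'|=1$ on $[s^-,s^+]$. Hence $X^{-1}_{\tau(s)}(w(s))=\xi=\xi'$ for a.e.\ $s\in[s^-,s^+]$. If $s^-=s^+$, the curve is constant and again $\xi=\xi'$.

Let $\phi\in C_c^\infty(\R)$, let $\psi$ be bounded and Borel, and put $\Psi(t,y)=\psi(X_t^{-1}(y))$. Since $\tau'=\operatorname{sgn}\rho(\zeta)$ on $[s^-,s^+]$, the identities \eqref{occ} and \eqref{ends} give
\[
\int\phi'\Psi\rho=\int\psi(\xi)\big[\phi(\tau(1))-\phi(\tau(0))\big]\,d\eta=-\int\phi\Psi h .
\]
After the change of variables $y=X_t(\xi)$, this is \eqref{along}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{The equation along trajectories}
Put $\tilde u(t)=u(t)\circ X_t$. Then \eqref{Duh} is the integral form of the linear ODE
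\[
\tilde u'=U(0,t)K(t)U(t,0)\tilde u
\]
in $L^p$, whose coefficient has integrable norm. The Picard series gives a fundamental solution $\mathcal V(t)$, which is invertible and continuous in norm. So Lagrangian solutions exist and are unique, and
\[
S(t,s)=U(t,0)\mathcal V(t)\mathcal V(s)^{-1}U(0,s)
\]
is strongly continuous. Only the existence of a flow has been used so far.

\begin{lemma}\label{equiv}
Let Assumption \ref{A} hold and let $f\in L^1(0,T;L^p)$. Then
\begin{equation}\label{J}
J(t,\xi)=\exp\int_0^t\dv b(\tau,X_\tau(\xi))\,d\tau .
\end{equation}
The function $U(t,0)u_0+\int_0^tU(t,\tau)f(\tau)\,d\tau$ is a distributional solution of $\partial_tu+b\cdot\nabla u=f$ with datum $u_0$. For the exponents of Theorem \ref{T1}{\rm(a)} it is the only one in $L^\infty(0,T;L^p)$. Finally, for all exponents:
\begin{enumerate}
\item[(U)] a bounded solution of $\partial_t\rho+\dv(\rho b)=0$ on $(0,t)$ with final value $\rho(t)=0$ vanishes identically.
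\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\partial_tu+\dv(ub)=F\in L^1(0,T;L^1_{loc})$ with datum $u_0$. Suppose also that either $u$ is bounded, or $u\in L^\infty(0,T;L^p)$ with exponents as in (a). For negative times set $u=u_0$ and $F=0$. Let $\chi\in C_c^\infty((-1,T)\times\R^d)$ and $\rho=\chi u$. This function solves the continuity equation with source
\[
h=\chi F+u(\partial_t\chi+b\cdot\nabla\chi)\in L^1 .
\]

Let us check \eqref{crit}. It is obvious if $u$ is bounded or $m=1$. Otherwise we bound both exponents in \eqref{crit} by $1-1/m$. If $p>1$, the maximal theorem shows that the weights are in $L^\infty_tL^{pm/(m-1)}_{loc}$, and H\"older's inequality applies by \eqref{range}. If $p=1$, then $q>m$. The weak type inequality puts the weights in $L^\infty_tL^a_{loc}$ for every $a<m/(m-1)$, and we take $a=q'$.

Almost every trajectory is bounded. We apply Proposition \ref{main} with cutoffs equal to $1$ on $(-\frac12,T-\frac1R)\times B_R$, $R\in\mathbb N$, and find
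\begin{equation}\label{ode}
J(t,\xi)\,u(t,X_t(\xi))=u_0(\xi)+\int_0^tJ(\tau,\xi)F(\tau,X_\tau(\xi))\,d\tau\quad\text{for a.e. }(t,\xi).
\end{equation}
The choice $u=1$, $F=\dv b$ gives \eqref{J}. For $F=u\dv b+f$, dividing by $J$ gives $\tilde u(t)=u_0+\int_0^tf(\tau)\circ X_\tau\,d\tau$. This is the uniqueness statement.

Conversely, let $\tilde u$ be given by this formula and let $\varphi$ be a test function. By \eqref{J}, the time derivative of $J\tilde u\,\varphi(t,X_t)$ is
\[
J\big[(\partial_t\varphi+b\cdot\nabla\varphi+\varphi\dv b)u+\varphi f\big]\circ X_t,
\]
which is integrable by (B1) and (B2). Integrating in $(t,\xi)$ gives the weak formulation.

For (U), extend $\rho$ by zero after time $t$ and use cutoffs supported in $(0,\infty)\times\R^d$. Then \eqref{along} shows that $J\,\rho\circ X$ is constant in time, hence zero.
\end{proof}

\subsection{Uniqueness and nonuniqueness}
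Lemma \ref{equiv} with $f=Ku$ proves the first assertion of Theorem \ref{T1} and part (a).

For (b) we have $m\ge2$, and by rescaling we may take $T=1$. We need a compactly supported divergence-free field $v\in C([0,1];W^{1,q}\cap L^{p'}(\R^m))$ whose transport equation has a nonzero solution $w_0\in C([0,1];L^p)$ with zero datum. If $\frac1q+\frac{m-1}{mp}>1$, the main theorem of \cite{BCK} provides such a field together with two distinct solutions in $C([0,1];L^p)$ with the same datum, and we take their difference. If $(p,q)=(1,m)$, we subtract the Lagrangian solution from the one in Theorem \ref{T3}.

Let $b$ be equal to $v$ in a block of dimension $m$ and to zero in the other block. It satisfies Assumption \ref{A}. Let $w$ be the product of $w_0$ and a nonzero test function of the remaining variables. As in the previous subsection, there is $\hat w\in C([0,1];L^p)$ with
\[
\hat w(t)=\int_0^tU(t,\tau)K(\tau)(\hat w+w)(\tau)\,d\tau .
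\]
By Lemma \ref{equiv}, $\hat w+w$ is a distributional solution of \eqref{P} with zero datum. If it vanished, the last identity would give $\hat w=0$, and then $w=0$. So its multiples, added to $S(t,0)u_0$, give infinitely many solutions.\qed

\section{Proof of Theorem \ref{T2}}

In this section $C$ does not depend on $k$ or on the times involved. If uniformly bounded operators satisfy $A_k\to A$, the convergence is uniform for $f$ in compact subsets of $L^p$. Since $|U_kf|^p=U_k|f|^p$, condition (S1) is equivalent to a uniform bound on $L^p$.

Given $\varphi\in C_c^\infty(\R^d)$, we write $c_k=b_k\cdot\nabla\varphi$ and $c=b\cdot\nabla\varphi$. A superscript $\eps\in(0,1)$ denotes mollification in $y$. By \eqref{E},
\begin{equation}\label{omega}
\omega(\eps):=\sup_k\|c_k-c_k^\eps\|_{L^1_{t,y}}+\|c-c^\eps\|_{L^1_{t,y}}\to0\qquad\text{as }\eps\to0 .
\end{equation}
The theorem is the combination of the next three lemmas.

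\begin{lemma}
Conditions {\rm(S1)} and {\rm(S2)} imply $U_k\to U$.
\end{lemma}

\begin{proof}
By density and the continuity of $U$, it suffices to prove that $U_k(t_k,s_k)\varphi\to U(t,s)\varphi$ in $L^p$ when $(s_k,t_k)\to(s,t)$ and $\varphi\in C_c^\infty$. Set $b_k=0$ after $t_k$ and $b=0$ after $t$. This preserves (S2) and \eqref{E}.

Given $g\in L^\infty$, define $\rho_k(\tau)$ by $\int\rho_k(\tau)\psi=\int g\,U_k(t_k,\tau)\psi$ for $\psi\in L^1$. The functions $\rho_k$ are uniformly bounded by (S1). By \eqref{chain},
\begin{equation}\label{rhok}
\int\rho_k(\tau)\varphi=\int g\varphi-\int_\tau^T\!\!\int\rho_kc_k ,
\end{equation}
so $\rho_k$ solves the continuity equation for $b_k$. For fixed $\eps$, the functions $\Phi_k(\tau)=\int_\tau^T(c_k^\eps-c^\eps)$ are supported in a fixed ball. By (S2) they tend to $0$ in $C^1(\R^d)$, uniformly in $\tau$. Testing the equation with $\Phi_k$ and using \eqref{E}, we find
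\[
\int_\tau^T\!\!\int\rho_k(c_k^\eps-c^\eps)=\int\rho_k(\tau)\Phi_k(\tau)+\int_\tau^T\!\!\int\rho_k\,b_k\cdot\nabla\Phi_k\to0
\]
uniformly in $\tau$. By \eqref{omega} we may thus replace $c_k$ by $c$ in \eqref{rhok}, with an error which tends to $0$ uniformly.

Consequently every weak$^*$ limit $\rho$ of $(\rho_k)$ solves the continuity equation for $b$ with $\rho(t)=g$. Along the corresponding subsequence, $\int\rho_k(\tau)\varphi\to\int\rho(\tau)\varphi$ uniformly in $\tau$. Property (U) identifies $\rho$, and we conclude that
\[
\int g\,U_k(t_k,s_k)\varphi\to\int g\,U(t,s)\varphi\qquad\text{for all }g\in L^\infty,\ \varphi\in C_c^\infty .
\]
Apply this to the pairs $(1,\varphi^2)$ and $(U(t,s)\varphi,\varphi)$. Expanding the square gives convergence in $L^2$. The functions are uniformly bounded and vanish outside sets of uniformly bounded measure, so they also converge in $L^p$.
\end{proof}

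\begin{lemma}
Assume {\rm(S1)} and $U_k\to U$. Then $S_k\to S$ if and only if $Q_k\to Q$. The latter holds if $\int_0^T\|K_kf-Kf\|_{L^p}\,dt\to0$ for every $f$.
\end{lemma}

\begin{proof}
Divide $[s,t]$ into $N$ equal intervals $[t_{i-1},t_i]$. If $g(\tau)=g_i$ on the $i$th interval, then
\begin{equation}\label{step}
\int_s^tU_k(t,\tau)K_k(\tau)g(\tau)\,d\tau=\sum_iU_k(t,t_i)Q_k(t_i,t_{i-1})g_i .
\end{equation}

Assume $Q_k\to Q$. The right-hand side of \eqref{step} then converges, uniformly for $g_i$ in a compact set. The left-hand side is bounded by $C\sup\|g\|_{L^p}$ for any $g$. Approximating $g(\tau)=S(\tau,s)f$ by step functions, we see that the left-hand side converges for this $g$ as well, uniformly in $s\le t$. Now \eqref{Duh} gives
\[
\|(S_k-S)(t,s)f\|_{L^p}\le o(1)+C\int_s^t\|K_k(\tau)\|\,\|(S_k-S)(\tau,s)f\|_{L^p}\,d\tau ,
\]
and Gronwall's lemma yields $S_k\to S$.

Assume instead $S_k\to S$. By \eqref{step} with $g=f$, and by \eqref{Duh} on each interval,
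\begin{multline*}
\Big\|Q_k(t,s)f-\sum_iU_k(t,t_i)(S_k-U_k)(t_i,t_{i-1})f\Big\|_{L^p}\\
\le C\sup_{0\le\tau-\tau'\le T/N}\|S_k(\tau,\tau')f-f\|_{L^p}.
\end{multline*}
The same holds for the limit operators, and for fixed $N$ the sums converge uniformly. Letting $k\to\infty$ and then $N\to\infty$ gives $Q_k\to Q$.

Finally, $\|(Q_k-Q)(t,s)f\|_{L^p}$ is at most
\[
C\int_0^T\|K_kf-Kf\|_{L^p}\,d\tau+\int_0^T\sup_{t\ge\tau}\|(U_k-U)(t,\tau)K(\tau)f\|_{L^p}\,d\tau .
\]
The last term tends to $0$ by dominated convergence.
\end{proof}

\begin{lemma}
If $S_k\to S$, then {\rm(S1)} and {\rm(S2)} hold.
\end{lemma}

\begin{proof}
By the Banach--Steinhaus theorem $\|S_k(t,s)\|\le C$ for $s\le t$. Then \eqref{Duh} gives
\[
\|U_k(t,s)\|\le C+C\int_s^t\|U_k(t,\tau)\|\,\|K_k(\tau)\|\,d\tau .
\]
Gronwall's lemma in the variable $s$ proves (S1). It follows that
\begin{equation}\label{SU}
\|S_k(t,s)-U_k(t,s)\|\le C\int_s^t\|K_k\|\,d\tau ,
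\end{equation}
and likewise for $S-U$.

For (S2) it suffices to show that $\sup_t\|\int_0^t(c_k-c)\|_{L^1}\to0$ for each $\varphi$, since $\varphi$ can be chosen equal to a coordinate function on any ball. Let $B$ be a ball containing the unit neighbourhood of $\supp\varphi$. Given $k$, $t$ and $N$, divide $[0,t]$ into $N$ intervals $I=[s,s']$ such that
\[
\int_I\big(\|K_k\|+\|K\|+\|b_k\|_{L^1(B)}+\|b\|_{L^1(B)}\big)\,d\tau\le\frac CN .
\]
Put $e_I=\int_I(\|c_k-c_k^\eps\|_{L^1}+\|c-c^\eps\|_{L^1})\,d\tau$, so that $\sum_Ie_I\le\omega(\eps)$. By \eqref{chain},
\[
D_I:=U_k(s',s)\varphi-U(s',s)\varphi=-\int_I\big[U_k(s',\tau)c_k-U(s',\tau)c\big]\,d\tau .
\]
Replacing $c_k,c$ by $c_k^\eps,c^\eps$ in this integral costs $Ce_I$ in $L^1$. Moreover $\|c_k^\eps(\tau)\|_{C^1}\le C_\eps\|b_k(\tau)\|_{L^1(B)}$, and likewise for $c^\eps$. Applying \eqref{chain} to $c_k^\eps(\tau)$ and $c^\eps(\tau)$, we obtain the first of the estimates
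\begin{equation}\label{DI}
\Big\|D_I+\int_I(c_k-c)\,d\tau\Big\|_{L^1}\le Ce_I+\frac{C_\eps}{N^2},\qquad
\int_F|D_I|\le Ce_I+\frac{C_\eps|F|}N .
\end{equation}
The second holds for every Borel set $F$, by the supremum bound on $c_k^\eps$ and $c^\eps$.

We separate the transport from the operator $K_k$ by means of the oscillating data $f_\lambda=e^{i\lambda\varphi}-1$. Their $L^p$ norms are bounded independently of $\lambda$, and
\[
|(U_k-U)(s',s)f_\lambda|=|e^{i\lambda D_I}-1| .
\]
For $\delta>0$ the family $\{f_\lambda:0\le\lambda\le1/\delta\}$ is compact in $L^p$. By \eqref{SU} and $S_k\to S$, there is $k_0=k_0(\delta,N)$ such that $\|e^{i\lambda D_I}-1\|_{L^p}\le C/N$ for these $\lambda$ and all $k\ge k_0$. Here $C$ does not depend on $\delta$.

On the set $F=\{|D_I|\ge\delta\}$, the average of $|e^{i\lambda D_I}-1|^p$ over $\lambda\in(0,1/\delta)$ is bounded below by a positive constant depending only on $p$. Hence $|F|\le C/N$. Since $D_I$ vanishes outside a set of measure at most $C$, the second estimate in \eqref{DI} gives
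\[
\|D_I\|_{L^1}\le C\delta+Ce_I+C_\eps N^{-2}.
\]
Summing the first estimate over $I$, we conclude that for $k\ge k_0$
\[
\sup_t\Big\|\int_0^t(c_k-c)\,d\tau\Big\|_{L^1}\le CN\delta+C\omega(\eps)+\frac{C_\eps}N .
\]
We let $k\to\infty$, $\delta\to0$, $N\to\infty$ and $\eps\to0$, in this order.
\end{proof}

\begin{remark}
We used only that $b$ has a flow and satisfies (U). The theorem thus also holds for bounded fields $b\in L^1(0,T;BV_{loc})$ with bounded divergence, by \cite{Am}.

The second condition in \eqref{E} cannot be dropped. The planar fields $b_k=(1,\sin k(y_1-t))$ satisfy (S1) and (S2) with $b=(1,0)$, but their flows $(y_1+t,\,y_2+t\sin ky_1)$ do not converge in measure.

The continuity equation corresponds to $K_k=-\dv b_k$. For $b_k=k^{-1}\sin ky$ on the line, its solutions do not converge strongly \cite[Section 4]{DGS}. Here (S1) and (S2) hold, so it is (S3) that fails. With any fixed $K$ the same fields give strong convergence.
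\end{remark}

\section{An example at the critical exponent}

We prove Theorem \ref{T3}. Small travelling densities appear in \cite{MSa,BCD}, and the repetition of one construction inside its own time gaps appears in \cite{BCK}. We combine them with two observations. Points have zero $W^{1,d}$ capacity, so moving them is arbitrarily cheap. Densities carried by products of Cantor sets can be left at rest while other mass moves around them.

Let $\mathcal D$ be the class of nonnegative $L^1$ functions which vanish outside $E^d$, for some compact nowhere dense $E\subset\R$. It is closed under sums and translations. It contains probability densities with arbitrarily small support, built on Cantor sets of positive measure. For $\mu,\nu$ of equal mass we write $W_\infty(\mu,\nu)\le\ell$ if they have a coupling concentrated on $\{|y-y'|\le\ell\}$.

\begin{lemma}\label{move}
Let $\beta,\mu,\nu\in\mathcal D$ with $W_\infty(\mu,\nu)\le\ell$, let $0<\eps\le\ell$, and let $I=[a,a']$. There are a divergence-free $v\in C_c^\infty((a,a')\times\R^d)$ and a nonnegative solution $\rho\in C(I;L^1)$ of its continuity equation such that:
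\begin{enumerate}
\item[(i)] $\rho(a),\rho(a')\in\mathcal D$, $W_\infty(\mu,\rho(a))\le\eps$ and $W_\infty(\rho(a'),\nu)\le\eps$;
\item[(ii)] $\beta v=0$, $\|v\|_\infty\le C\ell/|I|$ and $\sup_t\|\nabla v(t)\|_{L^d}\le\eps$;
\item[(iii)] $v$ and $\rho$ are supported within distance $C\ell$ of $\supp\mu$.
\end{enumerate}
The constant $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $\beta$ vanish outside $E^d$, with $E$ compact and nowhere dense. Split the support of a coupling of $\mu$ and $\nu$ into finitely many Borel sets of diameter at most $\eps/4$ and masses $m_i$. Choose $(y_i,y_i')$ within $\eps/4$ of the $i$th set, in such a way that all coordinates of all these points are distinct and lie outside $E$.

Divide $I$ into $d$ equal parts. During the $l$th part, move the $l$th coordinate of each $y_i$ smoothly and monotonically to that of $y_i'$, with speed at most $C\ell/|I|$ and at rest near the endpoints. Call $z_i(t)$ the resulting paths. Since $d\ge2$, at each time some coordinate is at rest for all $i$. Its values are distinct and lie outside $E$. Hence there is $\sigma\in(0,\eps/2)$ such that, at all times, the balls $B_\sigma(z_i(t))$ are pairwise disjoint and miss $E^d$.

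Fix $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. For $e\in\R^d$ the field
\[
V_e=\tfrac1{d-1}\dv\big[\chi(y)(e\otimes y-y\otimes e)\big]
\]
is divergence-free and equals $e$ on $B_{1/2}$. Put
\[
V_e^N(y)=\frac1N\sum_{l=0}^{N-1}V_e(2^ly/\sigma).
\]
This field is supported in $B_\sigma$, is bounded by $C|e|$, and equals $e$ on $B_{2^{-N}\sigma}$. The gradients of the summands live on disjoint annuli and have the same $L^d$ norm. Therefore $\|\nabla V_e^N\|_{L^d}\le C|e|N^{1/d-1}$.

Take a probability density $\psi\in\mathcal D$ supported in $B_{2^{-N}\sigma}$, and set
\[
v(t,y)=\sum_iV^N_{\dot z_i(t)}(y-z_i(t)),\qquad\rho(t,y)=\sum_im_i\psi(y-z_i(t)).
\]
For $N$ large all the requirements are met.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
A \emph{task of generation $k$} is a quadruple $(I,\beta,\mu,\nu)$. Here $I$ is a closed interval of length $6^{-k}$, the functions $\beta,\mu,\nu$ are in $\mathcal D$, the common mass of $\mu$ and $\nu$ is at most $2^{-k}$, and $W_\infty(\mu,\nu)\le12^{-k}$. Its purpose is to pass from $\beta+\mu$ to $\beta+\nu$ during $I$. We start from $([0,1],0,\one_A,2\cdot\one_{A'})$, where $A$ is a product of Cantor sets with positive measure and diameter at most $1$, and $A'\subset A$ has half its measure.

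Given a task of generation $k$, divide $I$ into six equal consecutive intervals $I_1,\dots,I_6$. We transfer half of the mass at a time. On $I_2$ apply Lemma \ref{move} to $\beta+\frac\mu2$, $\frac\mu2$, $\frac\nu2$, with $\ell=12^{-k}$ and $\eps=12^{-k-1}$. It gives a field and a solution $\rho'$. By (ii), the sum $\beta+\frac\mu2+\rho'$ solves the continuity equation on $I_2$. We call this pair a \emph{move of generation $k$}, and we create the tasks of generation $k+1$
\[
\big(I_1,\ \beta+\tfrac\mu2,\ \tfrac\mu2,\ \rho'(\min I_2)\big),\qquad\big(I_3,\ \beta+\tfrac\mu2,\ \rho'(\max I_2),\ \tfrac\nu2\big).
\]
On $I_4,I_5,I_6$ we do the same with $\beta+\frac\nu2$ in place of $\beta+\frac\mu2$. The densities match at the junctions, and they go from $\beta+\mu$ to $\beta+\nu$. There are $4^k$ tasks of generation $k$. By (iii), all supports stay in a fixed ball.

Define $(v_k,\rho_k)$ by the moves of generation less than $k$ on their intervals. On the interval of each task of generation $k$, let $v_k=0$ and let $\rho_k$ interpolate linearly between $\beta+\mu$ and $\beta+\nu$. Then $\rho_k\in C([0,1];L^1)$. On such an interval, $\rho_k-\beta$ and $\rho_{k+1}-\beta$ are nonnegative with mass at most $2^{-k}$. Together with (ii), this gives
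\[
\sup_t\|\rho_{k+1}-\rho_k\|_{L^1}\le2^{1-k},\qquad
\sup_t\|v_{k+1}-v_k\|_{W^{1,d}\cap C^0}\le C2^{-k}.
\]
So $\rho_k\to\rho$ and $v_k\to v$ in the spaces of the statement, and the limits have the required values at $t=0$ and $t=1$.

Finally,
\[
\partial_t\rho_k+\dv(\rho_kv_k)=\sum_{\text{tasks of generation }k}\frac{\one_I(t)}{|I|}\,(\nu-\mu).
\]
Tested with a smooth function $\varphi$, the right-hand side is at most $4^k\,2^{-k}\,12^{-k}\|\nabla\varphi\|_\infty$, which tends to $0$. Hence $\partial_t\rho+\dv(\rho v)=0$. The Lagrangian solution $\one_A\circ X_t^{-1}$ is bounded by $1$, so it differs from $\rho$.
\end{proof}

\begin{remark}\label{conj}
Conjecture 1.4 of \cite{H} asks for a divergence-free field in $C([0,3];W^{1,d}(\mathbb T^d))$ with a nonzero solution in $C([0,3];L^1)$ which is at least $-1$ and is supported in the time interval $[1,2]$. The difference $w=\rho-\one_A\circ X_t^{-1}$ satisfies $w\ge-1$, $w(0)=0$ and $w(1)\ne0$. Dilate $(v,w)$ so that it fits in one periodicity cell. Run it forward on $[1,\frac32]$ and backward on $[\frac32,2]$, and extend it by zero. Since $v(0)=v(1)=0$, the resulting field is continuous in time, and the pair has all the required properties.
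\end{remark}

\end{document}
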